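\documentclass[twoside,10pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}

\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{prop}[theo]{\sc Proposition}
\newtheorem{lemma}[theo]{\sc Lemma}

\theoremstyle{definition}
\newtheorem{defn}[theo]{\sc Definition}

\numberwithin{equation}{section}

\title[Covering Times and Shrinking Targets]
{On Covering Times and Tseng's Shrinking Target Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary: 37A05, 37E10; Secondary: 11K60}
\keywords{Shrinking targets, circle rotations, toral translations, covering times,
Diophantine approximation}

\begin{document}

\begin{abstract}
Tseng proved that the rotation by $\alpha$ has the $s$-exponent monotone shrinking
target property ($s$MSTP) exactly when $\inf_{q\geq 1} q^s\|q\alpha\|>0$. We give a short
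proof, in which the hard implication needs only Dirichlet's theorem and a telescoping
sum.

Together with a classical transference theorem, the same argument determines which
translations of the $d$-torus have $s$MSTP. This answers a question of Tseng.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $T$ is a measure preserving map of a probability space $(M,\mu)$ and that
$A_1,A_2,\dots$ are measurable sets, regarded as targets. The points $y$ with
$T^ny\in A_n$ for infinitely many $n$ form the set $\limsup T^{-n}A_n$. When this set has
full measure, $\{A_n\}$ is said to be \emph{Borel--Cantelli (BC)} for $T$. The divergence
of $\sum\mu(A_n)$ is necessary for this, but it is not sufficient, even if $T$ is a
circle rotation and the targets are concentric shrinking intervals. In that case, the rate
at which the targets may shrink depends on the arithmetic of the angle. This note gives
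a simple way to see the dependence.

\subsection{Definitions and Notation}

The following property was implicit in work of B.~Fayad~\cite{Fa} and was named by
J.~Tseng~\cite{Ts}.

\begin{defn}[$s$MSTP]
Let $M$ be a metric space, $\mu$ a Borel probability measure preserved by $T$, and
$s\geq1$. We say that $T$ has the \textbf{$s$-exponent monotone shrinking target property
($s$MSTP)} if the balls $B(x,r_n)$ form a BC sequence whenever $x\in M$,
$r_1\geq r_2\geq\dots\geq0$, and
\begin{equation}\label{eqDiv}
\sum_{n=1}^\infty \mu(B(x,r_n))^s=\infty .
\end{equation}
\end{defn}

Our notation for tori is as follows.\medskip

\noindent$\bullet$ $T_\alpha(y)=y+\alpha$ is the translation of $\TT^d=\RR^d/\ZZ^d$ by
$\alpha\in\RR^d$, and $\mu$ is Haar measure.

\noindent$\bullet$ $\|y\|$ is the sup-norm distance from $y$ to the integer lattice.
For $k\in\ZZ^d$, $|k|$ is the sum of the absolute values of the coordinates, so that
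$\|k\cdot y\|\leq|k|\,\|y\|$.

\noindent$\bullet$ $D_d(\tau)$ is the set of $\alpha\in\RR^d$ for which there is a $C>0$
with
\begin{equation}\label{eqDio}
\|k\cdot\alpha\|\geq C|k|^{-\tau}\quad\text{for all }k\in\ZZ^d\setminus\{0\}.
\end{equation}
The set $D_1(s)$ is called $\Omega(s-1)$ in~\cite{Ts}.\medskip

On $\TT^d$, condition~\eqref{eqDiv} is equivalent to $\sum r_n^{ds}=\infty$. Since
translations commute, we may always take $x=0$. The proofs below are valid for both open
and closed balls.

\subsection{The Main Result}

Our purpose is to give a new proof of:

\begin{theo}[{Tseng~\cite[Theorem~1.5]{Ts}}]\label{thmMain}
For $s\geq1$ and $\alpha\in\RR$, the rotation $T_\alpha$ of $\TT^1$ has $s$MSTP if and
only if $\alpha\in D_1(s)$.
\end{theo}

\begin{proof}
Necessity is Proposition~\ref{propNo} with $d=1$, and sufficiency is
Proposition~\ref{propYes}.
\end{proof}

The case $s=1$ is due to J.~Kurzweil~\cite{Ku} and was found again by Fayad~\cite{Fa}.
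The difficulty lies in sufficiency. Tseng selects disjoint intervals by a recursion along
the continued fraction denominators of $\alpha$, with several layers of cases, and
concludes by ergodicity. The simplest earlier proof known to us is that of M.~Fuchs and
D.~H.~Kim~\cite{FK}. They deduce the theorem from a finer result, an exact criterion for
each monotone sequence of radii. To prove that criterion, they group the intervals into
continued fraction blocks, bound the correlations between blocks by the Denjoy--Koksma
inequality, and apply a second moment form of the Borel--Cantelli lemma.

The proof given here uses no continued fractions, correlation estimates or ergodicity,
and it has no cases. It rests on Lemma~\ref{lemKey}, which holds in every probability
preserving system: nested targets are BC if the reciprocals of their covering times have
a divergent sum. For $\alpha\in D_1(s)$, Dirichlet's theorem shows that an interval of
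radius $r$ covers the circle in time $O(r^{-s})$, and sufficiency follows.

We have not seen Lemma~\ref{lemKey} elsewhere, but its two ingredients are familiar. The
first is the inclusion that is normally used, as in~\cite{Ts}, to show that the limsup
set is invariant. The second is the device of counting entrances into a set, as in the
proof of Kac's return time formula~\cite{Ka}. The idea of deriving the BC property from
waiting times is due to S.~Galatolo and D.~H.~Kim~\cite{GK}, and D.~Bajovi\'c and
B.~Petkovi\'c~\cite{BP} adapted it to the exponent $s$. Their results start from
logarithmic asymptotics for the waiting time and restrict the decay of the radii, so
they do not reach all sequences satisfying~\eqref{eqDiv}.

\subsection{An Application}

Tseng~\cite[Section~5]{Ts} asked for a condition that characterizes $s$MSTP when $d>1$.
Because Lemma~\ref{lemKey} uses no geometry, it also gives:

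\begin{theo}\label{thmTorus}
For $s\geq1$ and $\alpha\in\RR^d$, the translation $T_\alpha$ of $\TT^d$ has $s$MSTP if
and only if $\alpha\in D_d(ds)$.
\end{theo}

The proof is in Section~\ref{secTorus}. For $s=1$, the set $D_d(d)$ consists of the badly
approximable vectors (see~\cite[Chapter~V]{Ca}), and the theorem is
Kurzweil's~\cite{Ku}. For $s>1$, the closest result we know is the exact zero--one law of
T.~Kim and V.~Neckrasov~\cite{KN}. It holds in all dimensions, but assumes that
$r_{2^{i+1}}\leq\varrho\,r_{2^i}$ for some $\varrho<1$ and all large $i$, whereas $s$MSTP
concerns all monotone sequences. Their introduction also surveys earlier sufficient
conditions, including those of N.~Moshchevitin and Neckrasov, which likewise involve the
dual form $k\cdot\alpha$.

\section{Toral Translations Without $s$MSTP}\label{secNo}

As in~\cite{Fa} and~\cite[Proposition~2.1]{Ts}, the counterexample has radii that stay
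constant for long stretches. We estimate its limsup set with the usual duality
inequality of transference theory (compare~\cite[Section~4]{BL}), which is no harder in
dimension $d$ than on the circle.

\begin{prop}\label{propNo}
If $\alpha\in\RR^d\setminus D_d(ds)$, then $s$MSTP fails for $T_\alpha$.
\end{prop}

\begin{proof}
Write $\tau=ds$. For each $i\in\NN$, choose $k_i\in\ZZ^d\setminus\{0\}$ with
$|k_i|^\tau\|k_i\cdot\alpha\|\leq2^{-i\tau-i-1}$, and put
\[
\rho_i=\frac{2^{-i}}{|k_i|},\qquad L_i=\lceil\rho_i^{-\tau}\rceil,\qquad
r_n=\max\{\rho_i\mid L_i\geq n\}.
\]
The maximum exists because $L_i\to\infty$ and $\rho_i\to0$, and $r_n$ is non-increasing.
For every $i$, the terms $r_n^\tau$ with $L_i/2<n\leq L_i$ add up to at least
$L_i\rho_i^\tau/2\geq1/2$. Hence $\sum r_n^\tau=\infty$.

Suppose that $\|y+n\alpha\|\leq r_n$, and take $i$ with $r_n=\rho_i$ and $n\leq L_i$.
Since $L_i\leq2\rho_i^{-\tau}=2^{i\tau+1}|k_i|^\tau$, we get
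\[
\|k_i\cdot y\|\leq|k_i|\,\|y+n\alpha\|+n\,\|k_i\cdot\alpha\|\leq2^{-i}+2^{-i}.
\]
Each $i$ serves only finitely many $n$. So every point of
$\limsup T_\alpha^{-n}B(0,r_n)$ lies in infinitely many of the sets
$E_i=\{y\mid\|k_i\cdot y\|\leq2^{1-i}\}$. The map $y\mapsto k_i\cdot y$ carries Haar
measure on $\TT^d$ to Haar measure on $\TT^1$, so $\mu(E_i)\leq2^{2-i}$. These bounds are
summable, and therefore $\limsup T_\alpha^{-n}B(0,r_n)$ is null.
\end{proof}

\section{Circle Rotations With $s$MSTP}\label{secYes}

We turn to the converse on the circle:

\begin{prop}\label{propYes}
For every $\alpha\in D_1(s)$, the rotation $T_\alpha$ has $s$MSTP.
\end{prop}

\subsection{Covering Times}

Say that a set $A\subseteq M$ \textbf{covers in time} $N\in\NN$ if, for every $y\in M$,
one of the points $y,Ty,\dots,T^{N-1}y$ lies in $A$. The idea of the next lemma is that
the tails of the limsup set are nearly invariant, and a nearly invariant set that covers
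quickly must be nearly everything.

\begin{lemma}\label{lemKey}
Let $T$ be a measure preserving map of a probability space $(M,\mu)$. Let
$A_1\supseteq A_2\supseteq\cdots$ be measurable sets such that $A_n$ covers in time
$N_n$. If $\sum 1/N_n=\infty$, then $\{A_n\}$ is BC for $T$.
\end{lemma}

\begin{proof}
Put $U_n=\bigcup_{m\geq n}T^{-m}A_m$. Clearly $U_{n+1}\subseteq U_n$. Because the targets
are nested, we also have $U_{n+1}\subseteq\bigcup_{m\geq n}T^{-m-1}A_m=T^{-1}U_n$. Thus
\begin{equation}\label{eqUpper}
\mu(T^{-1}U_n\setminus U_n)\leq\mu(T^{-1}U_n\setminus U_{n+1})=\mu(U_n)-\mu(U_{n+1}).
\end{equation}

The set $T^{-n}A_n$ covers in time $N_n$ (apply the hypothesis to $T^ny$), and hence so
does $U_n$. An orbit that starts at a point $y\notin U_n$ must therefore cross into $U_n$
within that time: $T^jy\in T^{-1}U_n\setminus U_n$ for some $0\leq j<N_n$. As $T$
preserves $\mu$,
\begin{equation}\label{eqLower}
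1-\mu(U_n)\leq N_n\,\mu(T^{-1}U_n\setminus U_n).
\end{equation}

Fix $m$. Since $\mu(U_n)\leq\mu(U_m)$ for $n\geq m$, inequalities~\eqref{eqUpper}
and~\eqref{eqLower} give
\[
\sum_{n\geq m}\frac{1-\mu(U_m)}{N_n}
\leq\sum_{n\geq m}\bigl(\mu(U_n)-\mu(U_{n+1})\bigr)\leq1 .
\]
The divergence of $\sum1/N_n$ forces $\mu(U_m)=1$. Hence
$\limsup T^{-n}A_n=\bigcap_mU_m$ has full measure.
\end{proof}

\subsection{Proof of the Proposition}

It remains to bound the covering time of an interval, and the argument for this is
classical.

\begin{proof}[Proof of Proposition~\ref{propYes}]
Let $C>0$ satisfy $\|q\alpha\|\geq Cq^{-s}$ for all $q\in\NN$. Given $0<r\leq1$, we claim
that $B(0,r)$ covers in time $N=\lceil C^{-1}(2/r)^s\rceil$.

By Dirichlet's theorem, there are integers $p,q$ with $1\leq q\leq N$ and
$|q\alpha-p|<1/N$. After cancelling a common factor, we may assume that they are coprime.
From $Cq^{-s}<1/N$ we get $q>2/r$. Modulo $1$, the points $jp/q$ with $0\leq j<q$ run
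through all multiples of $1/q$. So, for any $y\in\TT^1$, one of these $j$ satisfies
$\|y+jp/q\|\leq1/q$, and then
\[
\|y+j\alpha\|\leq\frac1q+\frac jq\,|q\alpha-p|\leq\frac1q+\frac1N\leq\frac2q<r .
\]
Since $j<N$, the claim is proved.

Now let $r_n$ be non-increasing with $\sum r_n^s=\infty$. Every $r_n$ is positive, and we
may replace $r_n$ by $\min(r_n,1)$. By the claim, $B(0,r_n)$ covers in a time
$N_n\leq(2^sC^{-1}+1)\,r_n^{-s}$. Thus $\sum1/N_n=\infty$, and Lemma~\ref{lemKey} shows
that $\{B(0,r_n)\}$ is BC.
\end{proof}

This completes the proof of Theorem~\ref{thmMain}.

\section{Toral Translations and $s$MSTP}\label{secTorus}

For $d>1$, the covering time is supplied by the following classical transference result.
It is the case of a single column in~\cite[Lemma~3]{BL}, where it is derived
from~\cite[Chapter~V, Theorem~XVII]{Ca}. It was not needed for Theorem~\ref{thmMain}.

\begin{lemma}[Transference]\label{lemTransf}
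Let $\alpha\in\RR^d$, $X,Y>0$, and $\kappa=2^{-d}((d+1)!)^2$. Assume that
$\|k\cdot\alpha\|\geq\kappa/X$ for every non-zero $k\in\ZZ^d$ of sup norm at most $Y$.
Then, for each $y\in\TT^d$, there is an integer $j$ with $|j|\leq X$ and
$\|y+j\alpha\|\leq\kappa/Y$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thmTorus}]
Necessity is Proposition~\ref{propNo}. Conversely, let $\alpha$ satisfy~\eqref{eqDio}
with $\tau=ds$. For $0<r\leq1$, put
\[
Y=2\kappa/r,\qquad X=\lceil\kappa\, C^{-1}(dY)^{ds}\rceil .
\]
A non-zero $k$ of sup norm at most $Y$ has $|k|\leq dY$, so
$\|k\cdot\alpha\|\geq C(dY)^{-ds}\geq\kappa/X$. Given $y$, apply Lemma~\ref{lemTransf} to
$y+X\alpha$. This yields an integer $j$ with $0\leq j\leq2X$ and
$\|y+j\alpha\|\leq r/2$. Hence $B(0,r)$ covers in time $2X+1\leq C'r^{-ds}$, where $C'$
does not depend on $r$.

If $r_n$ is non-increasing and $\sum r_n^{ds}=\infty$, we may again assume that
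$0<r_n\leq1$. Lemma~\ref{lemKey} then shows that $\{B(0,r_n)\}$ is BC.
\end{proof}

\section{Open Questions}

Lemma~\ref{lemKey} is sharp enough to decide $s$MSTP, but for an individual sequence of
radii it is only a sufficient condition. Can a finer lower bound for
$\mu(T^{-1}U_n\setminus U_n)$ than~\eqref{eqLower} give a comparably short proof of the
criterion in~\cite{FK}? Can it give an exact criterion on $\TT^d$ for all monotone radii,
without the regularity assumed in~\cite{KN}?

\begin{thebibliography}{99}

\bibitem{BP} D.~Bajovi\'c and B.~Petkovi\'c, \emph{An exponent-$s$ dynamical
Borel--Cantelli lemma and the waiting time problem}, preprint (2026), arXiv:2607.11180.

\bibitem{BL} Y.~Bugeaud and M.~Laurent, \emph{On exponents of homogeneous and
inhomogeneous Diophantine approximation}, Mosc. Math. J. \textbf{5} (2005), 747--766.
Numbering as in arXiv:math/0406065.

\bibitem{Ca} J.~W.~S.~Cassels, \emph{An Introduction to Diophantine Approximation},
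Cambridge University Press, 1957.

\bibitem{Fa} B.~Fayad, \emph{Mixing in the absence of the shrinking target property},
Bull. London Math. Soc. \textbf{38} (2006), 829--838.

\bibitem{FK} M.~Fuchs and D.~H.~Kim, \emph{On Kurzweil's 0-1 law in inhomogeneous
Diophantine approximation}, Acta Arith. \textbf{173} (2016), 41--57.

\bibitem{GK} S.~Galatolo and D.~H.~Kim, \emph{The dynamical Borel--Cantelli lemma and the
waiting time problems}, Indag. Math. (N.S.) \textbf{18} (2007), 421--434.

\bibitem{Ka} M.~Kac, \emph{On the notion of recurrence in discrete stochastic processes},
Bull. Amer. Math. Soc. \textbf{53} (1947), 1002--1010.

\bibitem{KN} T.~Kim and V.~Neckrasov, \emph{Twisted Diophantine approximation I:
Asymptotic theory}, preprint (2026), arXiv:2609.36411.

\bibitem{Ku} J.~Kurzweil, \emph{On the metric theory of inhomogeneous diophantine
approximations}, Studia Math. \textbf{15} (1955), 84--112.

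\bibitem{Ts} J.~Tseng, \emph{On circle rotations and the shrinking target properties},
Discrete Contin. Dyn. Syst. \textbf{20} (2008), 1111--1122; arXiv:math/0702853.

\end{thebibliography}

\end{document}
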